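\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}{Definition}

\title{Simple Decompositions of Cliques into $k$-Star-Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $F_k(n)$ be the least number of star-forests, each having at most $k$ stars, that partition the edges of $K_n$. Nie, Ren and Wu determined $F_3(n)$ when $27$ divides $n$, and $F_k(n)$ for $k\ge4$ when $n>2k$ and $n\equiv4\pmod{12}$. We give short self-contained proofs of both results. The proofs also remove the congruence conditions: $F_3(n)=\lceil 5n/9\rceil$ for all $n\ge19$, and $F_k(n)=\lfloor n/2\rfloor+2$ for all $k\ge4$ and $n>2k$.
\end{abstract}

\section{Introduction}

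Many classical theorems ask how few subgraphs of a given kind suffice to partition the edges of a graph. Examples include the theorem of Graham and Pollak~\cite{GP} on complete bipartite subgraphs and that of Nash-Williams~\cite{NW} on forests. For \emph{star-forests}, that is, vertex-disjoint unions of stars, Akiyama and Kano~\cite{AK} showed that the answer for the complete graph $K_n$ is $\lceil n/2\rceil+1$ when $n\ge4$. For even $n$ their decomposition, known as the \emph{broken double star}, consists of a perfect matching and $n/2$ forests with two stars each. Anti\'c, Gli\v{s}i\'c and Milivoj\v{c}evi\'c~\cite{AGM} proved that, for even $n$, all optimal decompositions have this form.

Pach, Saghafian and Schnider~\cite{PSS} asked what happens when the number of stars in each forest is bounded. Call a star-forest with at most $k$ stars a \emph{$k$-star-forest}, and write $F_k(n)$ for the least number of $k$-star-forests that partition $E(K_n)$. They proved that $F_2(n)=\lceil3n/4\rceil$ for $n\ge4$, and conjectured that $F_k(n)\ge\frac{(k+1)n}{2k}$ in general. Nie, Ren and Wu refuted the conjecture with the following exact values.

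\begin{thm}[\cite{NRW}, Theorems 1.4 and 1.5]\label{thm:NRW}
If $n$ is a positive multiple of $27$, then $F_3(n)=5n/9$. If $k\ge4$, $n>2k$ and $n\equiv4\pmod{12}$, then $F_k(n)=n/2+2$.
\end{thm}

Theirs is the only earlier proof we know of. For $k=3$, they list a decomposition of $K_{27}$, check it on six classes of edges, and blow it up. For $k\ge4$, they list a decomposition of $K_{16}$ and extend it by three families of rules, while the lower bound is taken from the uniqueness theorem of~\cite{AGM}.

We prove Theorem~\ref{thm:NRW} with simpler constructions, and obtain it in the following stronger form.

\begin{thm}\label{thm:3}
$F_3(n)=\lceil5n/9\rceil$ for every $n\ge19$.
\end{thm}

\begin{thm}\label{thm:4}
$F_k(n)=\lfloor n/2\rfloor+2$ for every $k\ge4$ and every $n>2k$.
\end{thm}

For $k\ge4$, one formula with four stars describes the whole decomposition, and a short count replaces the uniqueness theorem. For $k=3$, we read the decomposition off rooted forests in an auxiliary graph. The only finite check is that three sets of five edges in $K_{3,3}$ are acyclic. Our lower bounds start from observations made in~\cite{PSS,NRW}, which we reprove; no proof below depends on a cited result.

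We write $S(v;U)$ for the star with center $v$ and leaf set $U$. Isolated vertices of star-forests are always discarded, and in a one-edge star one end is designated as the center. Every subgraph of a $k$-star-forest is then a $k$-star-forest. Consequently $F_k(n)$ is nondecreasing in $n$, and for an upper bound it is enough to \emph{cover} the edges of $K_n$.

Section~\ref{sec:3} proves Theorem~\ref{thm:3}, with the lower bound in Subsection~\ref{sub:3lower} and the construction in Subsections~\ref{sub:layout} and~\ref{sub:3upper}. Section~\ref{sec:4} proves Theorem~\ref{thm:4}. Its construction, in Subsection~\ref{sub:4upper}, can be read on its own.

\section{Decomposition into 3-star-forests}\label{sec:3}

We begin with a count that serves for both lower bounds.

\begin{defi}[\cite{NRW}]
The \textbf{root-hypergraph} of a decomposition of $K_n$ into star-forests has vertex set $V(K_n)$ and one hyperedge for each forest, namely its set of centers. Repeated hyperedges are allowed.
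\end{defi}

Let $p_j$ be the number of vertices of degree $j$ in this hypergraph, that is, vertices that are centers in exactly $j$ forests. Let $D=\sum_j jp_j$, the total number of stars. The next statement condenses \cite[Proposition 2.1 and Lemma 2.2]{NRW}, whose ideas appear for $k=2$ in~\cite{PSS}.

\begin{prop}\label{prop:count}
If $K_n$ is decomposed into $m<n-1$ $k$-star-forests, then
\[
p_0=0,\qquad p_1\le m,\qquad p_2\le k(m-p_1).
\]
\end{prop}

\begin{proof}
A vertex that is never a center meets at most one edge of each forest, so $p_0=0$. Every edge of a star-forest joins a center to a leaf. Hence two vertices of degree $1$ cannot be centers of the same forest, since no forest could contain the edge between them. So exactly $p_1$ forests have a center of degree $1$. Call these forests \emph{marked}.

Suppose that a vertex $v$ of degree $2$ is a center of two marked forests, and let $u$ and $w$ be their centers of degree $1$. No other forest has a center in the triangle $uvw$, so these two forests contain all three of its edges. But each of them has at most one leaf in the triangle, and so contains at most one of its edges. This contradiction shows that every vertex of degree $2$ is among the at most $k(m-p_1)$ centers of unmarked forests.
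\end{proof}

\subsection{The lower bound}\label{sub:3lower}

Let $n\ge3$, and decompose $K_n$ into $m$ $3$-star-forests. We claim that $m\ge5n/9$. This is clear if $m\ge n-1$. Otherwise Proposition~\ref{prop:count} gives $p_0=0$ and $3p_1+p_2\le3m$. Since $D\le3m$, we get
\[
5n=\sum_{j\ge1}5p_j\le 2D+3p_1+p_2\le 9m.
\]

\subsection{Layouts of cubic graphs}\label{sub:layout}

\begin{defi}
A \textbf{layout} of a graph places its edges at points of a circle, no two on the same diameter, so that the edges in any closed half-circle form a forest.
\end{defi}

Such placements come from the study of cyclic orderings and circular arboricity; see Kajitani, Ueno and Miyano~\cite{KUM} and van den Heuvel and Thomass\'e~\cite{HT}. A general existence theorem is proved in~\cite{HT}, but the examples we need are easy to build directly.

\begin{lem}\label{lem:layout}
For every $s\ge3$, some cubic graph on $2s$ vertices has a layout.
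\end{lem}

\begin{proof}
For $s=3$, place the edges of $K_{3,3}$ at the corners of a regular $9$-gon in the order
\[
x_0y_0,\ x_1y_1,\ x_2y_2,\quad x_0y_1,\ x_1y_2,\ x_2y_0,\quad x_0y_2,\ x_1y_0,\ x_2y_1 .
\]
We must show that any five cyclically consecutive edges form a forest. The automorphism $y_i\mapsto y_{i+1}$ (indices modulo $3$) shifts the list by three places, so we may assume that the five edges start in position $1$, $2$ or $3$. In the first two cases they form a path, because the first six edges form a hexagon. In the third case they are the three edges at $y_2$ together with the pendant edges $x_0y_1$ and $x_2y_0$.

To pass from $s$ to $s+1$, replace a vertex by a triangle, attaching its three edges to different vertices of the triangle. Keep the old edges in place, and put the three new edges $120^\circ$ apart on unused diameters. The new triangle then lies in no closed half-circle. Neither does any other cycle, since contracting the triangle turns it into a cycle of the old graph.
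\end{proof}

\subsection{The construction}\label{sub:3upper}

The vertices of our clique will be the edges of an auxiliary graph $G$. Each vertex $v$ of $G$ will give one star-forest, whose centers are among the three edges at $v$. For $n=27$ these triples form the root-hypergraph found in~\cite{NRW}, which was our starting point.

\begin{lem}\label{lem:3upper}
If $s\ge3$ and $0\le j\le3s$, then $F_3(3s+2j)\le2s+j$.
\end{lem}

\begin{proof}
Take a cubic graph $H$ on $2s$ vertices with a layout, and choose $j$ of its $3s$ edges. For each chosen edge $uv$, add a new vertex $w$ and replace $uv$ by the edges $uw$, $wv$ and a loop at $w$. Place $uw$ and $wv$ at the point where $uv$ was, and place the loop at the opposite point. We identify each edge with its set of ends, so the loop is $\{w\}$. Counting loops as edges, the resulting graph $G$ has $2s+j$ vertices and $3s+2j$ edges, and each vertex lies in three edges.

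For $f\in E(G)$, let $A_f$ be the open half-circle running clockwise from the position of $f$. Let $N(f)$ consist of the loops in $A_f$ and the non-loops in the closure of $A_f$. We need two properties.

\medskip\noindent
(1) \emph{For distinct $e,f\in E(G)$, we have $e\in N(f)$ or $f\in N(e)$.}

If $e$ and $f$ lie on different diameters, then $e$ lies in $A_f$ or $f$ lies in $A_e$. Otherwise they come from the same edge of $H$. Then one of them, say $e$, is not a loop, and so $e\in N(f)$.

\medskip\noindent
(2) \emph{For each $f$, the edges $e\in N(f)\setminus\{f\}$ have distinct representatives $c_f(e)\in e\setminus f$.}

The non-loops in $N(f)$ form a forest $T$, since they form a subdivision of a forest of $H$. Either $f$ is an edge of $T$, or $f$ is a loop at a vertex of $T$. Root each component of $T$, taking a vertex of $f$ as one of the roots, and represent each edge of $T$ by its end farther from the root. These representatives are distinct and none is a root. Each vertex of $f$ is a root or represents $f$ itself, so it represents no other edge. Finally, represent each loop $\{w\}\in N(f)$ by $w$. The other two edges at $w$ lie opposite a point of $A_f$, hence outside the closure of $A_f$. So $w$ is not a vertex of $T$; in particular, it is unused and does not belong to $f$.

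\medskip
Now consider the complete graph with vertex set $E(G)$. For $v\in V(G)$, let $S_v$ be the subgraph formed by the pairs $\{e,f\}$ with $e\in N(f)\setminus\{f\}$ and $c_f(e)=v$. By (1), these $2s+j$ subgraphs cover the complete graph. By (2), in each such pair $e$ is one of the three edges containing $v$, while $f$ is not, and $f$ determines $e$. Thus $S_v$ is a $3$-star-forest.
\end{proof}

Taking $j=3s$ gives $F_3(9s)\le5s$ for all $s\ge3$, which already covers the multiples of $27$. For general $n\ge19$, put $s=\lceil n/9\rceil$ and $j=\lceil(n-3s)/2\rceil$. Then $s\ge3$, and $0\le j\le3s$ because $3s\le n\le9s$. Since $n+s=\lceil10n/9\rceil$, we obtain
\[
F_3(n)\le F_3(3s+2j)\le 2s+j=\left\lceil\frac{n+s}{2}\right\rceil=\left\lceil\frac{5n}{9}\right\rceil .
\]
Together with Subsection~\ref{sub:3lower}, this proves Theorem~\ref{thm:3}.

\section{Decomposition into 4-star-forests}\label{sec:4}

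\subsection{The construction}\label{sub:4upper}

We modify the broken double star, written in a linear order as in~\cite{AGM}. Its $i$th forest joins $a_i$ to the earlier $a$'s and the later $b$'s, and joins $b_i$ to the earlier $b$'s and the later $a$'s. The edges $a_ib_i$ are left over. Our idea is to postpone the edges among the $a$'s by one step and the edges among the $b$'s by two. This makes room for the leftover edges.

\begin{lem}\label{lem:4upper}
$F_4(2t+1)\le t+2$ for every $t\ge1$.
\end{lem}

\begin{proof}
Name the vertices $a_1,\dots,a_{t+1},b_1,\dots,b_t$. For $1\le i\le t+2$, let $S_i$ consist of the stars
\begin{align*}
&S\bigl(a_i;\{b_j:j>i\}\bigr), &&S\bigl(a_{i-1};\{a_j:j<i-1\}\cup\{b_{i-1}\}\bigr),\\
&S\bigl(b_i;\{a_j:j>i\}\bigr), &&S\bigl(b_{i-2};\{b_j:j<i-2\}\bigr),
\end{align*}
where any vertex whose index is out of range is omitted along with its edges. The four stars are vertex-disjoint, so $S_i$ is a $4$-star-forest. For $i<j$ we have
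\[
a_ib_j,\ b_ia_j\in S_i,\qquad a_ia_j\in S_{j+1},\qquad b_ib_j\in S_{j+2},
\]
and each remaining edge $a_ib_i$ lies in $S_{i+1}$. So $S_1,\dots,S_{t+2}$ cover $K_{2t+1}$.
\end{proof}

Deleting a vertex gives $F_4(2t)\le t+2$ as well. Hence $F_k(n)\le F_4(n)\le\lfloor n/2\rfloor+2$ for all $k\ge4$ and $n\ge2$.

\subsection{The lower bound}

The following lemma completes the proof of Theorem~\ref{thm:4}. It is known from~\cite{AK,AGM}; we derive it directly from Proposition~\ref{prop:count}.

\begin{lem}\label{lem:4lower}
If $k\ge2$ and $n>2k$, then $F_k(n)\ge\lfloor n/2\rfloor+2$.
\end{lem}

\begin{proof}
Suppose that $K_n$ is decomposed into $m\le n/2+1$ $k$-star-forests. As $n\ge5$, we have $m<n-1$, so Proposition~\ref{prop:count} applies. A forest with $r$ stars has at most $n-r$ edges, whence $\binom n2\le mn-D$. Therefore
\[
2n-m\le 2n-p_1\le D\le \frac{n(2m-n+1)}{2}.
\]
If $2m\le n+1$, this gives $m\ge n$, which is false. So $n=2t$ and $m=t+1$ for some integer $t>k$, and the same inequalities give $D\le3t$ and $p_1\in\{t,t+1\}$. Since $D\ge3n-2p_1-p_2$, it follows that
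\[
3t\le 2p_1+p_2\le 2p_1+k(t+1-p_1).
\]
For $p_1=t$ this says $t\le k$, and for $p_1=t+1$ it says $t\le2$. Both contradict $t>k\ge2$.
\end{proof}

Lemma~\ref{lem:4lower} also gives $F_3(18)\ge11$, so the threshold $19$ in Theorem~\ref{thm:3} cannot be lowered.

\begin{thebibliography}{9}

\bibitem{AK} J.~Akiyama and M.~Kano. Path factors of a graph. In \emph{Graphs and Applications (Boulder, Colo., 1982)}, pages 1--21. Wiley, New York, 1985.

\bibitem{AGM} T.~Anti\'c, J.~Gli\v{s}i\'c, and M.~Milivoj\v{c}evi\'c. Star-forest decompositions of complete graphs. arXiv:2402.11044, 2024.

\bibitem{GP} R.~L. Graham and H.~O. Pollak. On the addressing problem for loop switching. \emph{Bell System Tech. J.}, 50:2495--2519, 1971.

\bibitem{HT} J.~van den Heuvel and S.~Thomass\'e. Cyclic orderings and cyclic arboricity of matroids. \emph{J. Combin. Theory Ser. B}, 102:638--646, 2012.

\bibitem{KUM} Y.~Kajitani, S.~Ueno, and H.~Miyano. Ordering of the elements of a matroid such that its consecutive $w$ elements are independent. \emph{Discrete Math.}, 72:187--194, 1988.

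\bibitem{NW} C.~St.~J.~A. Nash-Williams. Decomposition of finite graphs into forests. \emph{J. London Math. Soc.}, 39:12, 1964.

\bibitem{NRW} J.~Nie, Y.~Ren, and H.~Wu. Decomposition of cliques into $k$-star-forests. arXiv:2509.18567, 2025.

\bibitem{PSS} J.~Pach, M.~Saghafian, and P.~Schnider. Decomposition of geometric graphs into star-forests. \emph{Comput. Geom.}, 129:102186, 2025.

\end{thebibliography}

\end{document}
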